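\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,xspace,hyperref}
\numberwithin{equation}{section}

\newcommand{\MRK}{\textsc{RegretKnap}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}

\begin{document}

\title{Interval Min-Max Regret Knapsack with Small Numbers:\\
Strong NP-Hardness and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
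\maketitle

\begin{abstract}
In the \emph{interval min-max regret knapsack problem}, every item has a known
weight and a profit that is only known to lie in an interval. The task is to
choose a packing whose worst-case loss against the best packing in hindsight is
as small as possible. Deineko and Woeginger proved in 2010 that this problem is
$\Sigma_2^p$-complete, using exponentially large numbers. For polynomially
bounded numbers, to our knowledge, no hardness result was known, and no
approximation ratio below the factor $2$ of the midpoint heuristic.

We show that the problem is strongly NP-hard, so it has no pseudopolynomial
algorithm unless $\mathrm{P}=\mathrm{NP}$. We then give a deterministic
$(1+\eps)$-approximation that runs in quasi-polynomial time whenever the weights
\emph{or} the profits are polynomially bounded. Under the Exponential Time
Hypothesis, the exponent of any such scheme has to grow linearly in $1/\eps$. The
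scheme rests on a bound for the number of knapsack dynamic programming tables
that can be told apart at a given precision. We derive this bound by viewing
optimal packings as a partial concept class of logarithmic VC dimension.
\end{abstract}

\section{Introduction}

\emph{Min-max regret optimization} deals with decisions that have to be made
before the objective function is known~\cite{KY97,ABV09}. In the interval model,
each objective coefficient may take any value in a given interval. The
\emph{regret} of a solution is the largest amount, over all such values, by which
it can fall short of the optimum.

We study the \emph{interval min-max regret knapsack problem} (\MRK), in which the
uncertain coefficients are the item profits. Deineko and Woeginger~\cite{DW10}
showed that \MRK is $\Sigma_2^p$-complete. It has since been a test case for exact
and heuristic methods~\cite{FIMY15,WIMY20}, and its $\Sigma_2^p$-completeness was
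recently recovered from a general framework~\cite{GOW26}.

This hardness depends on large numbers. If the weights or the profits are
polynomially bounded, then dynamic programming evaluates the regret of a packing
in polynomial time, and the problem belongs to NP. For such numbers the ordinary
knapsack problem is easy, and so is \MRK if all weights are equal~\cite{Ave01}. To
our knowledge, the following question has been open since~\cite{DW10}.

\begin{quote}
Can \MRK be solved in pseudopolynomial time, or is it strongly NP-hard?
\end{quote}

Our first main result is that \MRK is strongly NP-hard. This turns attention to
approximation. With large numbers no ratio is achievable in polynomial time unless
$\mathrm{P}=\mathrm{NP}$: if every interval is a single point, then the packings
of regret zero are exactly the optimal knapsack solutions. With small numbers we
can compute an optimal packing for the interval midpoints, and Kasperski and
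Zieli\'nski~\cite{KZ06} proved that its regret is at most twice the optimum. Their
analysis is tight already for three items, of which only one fits, with intervals
$[1,1]$, $[0,2]$ and $[0,2]$. We know of no algorithm with a better guarantee
apart from exponential-time exact methods.

\begin{quote}
How well can the minimum regret be approximated when the numbers are small? Is the
factor $2$ a real barrier?
\end{quote}

Our second main result is that every ratio $1+\eps$ can be reached in
quasi-polynomial time. The difficulty is that the regret is a difference of two
profits, each of which may be far larger than the regret itself. Rounding the
profits, or discarding a single item, can therefore change the objective by an
unbounded factor.

\subsection{Problem Definition}

An instance $\cK$ of \MRK consists of items $I=\{1,\dots,n\}$ with $n\ge 2$, a
capacity $B\in\mathbb{N}$, and for each item $i$ a weight $w_i\in\{1,\dots,B\}$
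and an interval $[p_i^-,p_i^+]$ with nonnegative integer endpoints. We call
$a_i:=p_i^+-p_i^-$ the \emph{width} of $i$. For a vector $z$ and a set $X$ we write
$z(X):=\sum_{i\in X}z_i$. We denote the binary encoding length of the instance by
$|\cK|$ and measure the size of its numbers by
\[
U:=\min\{B,\ p^+(I)\}.
\]
We assume $U\ge 1$, as otherwise all profits are zero. Logarithms are to base $2$.

\paragraph{Packings and regret.}
A \emph{packing} is a set $X\subseteq I$ with $w(X)\le B$. A \emph{scenario} is a
vector $p$ with $p_i\in[p_i^-,p_i^+]$ for all $i$.

\begin{definition}
The \emph{regret} of a packing $X$ is $R(X):=\max_p\max_Y\,(p(Y)-p(X))$, where $p$
ranges over scenarios and $Y$ over packings. \MRK asks for a packing $X^*$ of
minimum regret $\OPT:=R(X^*)$.
\end{definition}

Let $p^X$ be the scenario with $p^X_i=p_i^-$ for $i\in X$ and $p^X_i=p_i^+$
otherwise. It maximizes $p(Y)-p(X)$ for every $Y$, which gives the standard
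formula~\cite{ABV09}
\begin{equation}\label{eq:regret}
R(X)=\max_Y p^X(Y)-p^-(X)=\max_Y\big(p^+(Y\setminus X)-p^-(X\setminus Y)\big).
\end{equation}

\paragraph{Tables.}
For $X\subseteq J\subseteq I$, the \emph{table} of $X$ on $J$ is the function
\[
T_{J,X}(b):=\max\{p^X(Y)\mid Y\subseteq J,\ w(Y)\le b\},\qquad b\in\{0,\dots,B\}.
\]
Thus $R(X)=T_{I,X}(B)-p^-(X)$. A table is nondecreasing and takes at most $U+1$
values. Its list of breakpoints can be computed in time $\poly(U,|\cK|)$ by the
usual dynamic program~\cite{NU69}. We compare tables in the maximum norm
$\|\cdot\|$. If $J$ is the disjoint union of $J_1$ and $J_2$, then $T_{J,X}(b)$ is
the maximum of $T_{J_1,X\cap J_1}(b_1)+T_{J_2,X\cap J_2}(b-b_1)$ over
$0\le b_1\le b$. Hence, for all $X,X'\subseteq J$,
\begin{equation}\label{eq:merge}
\|T_{J,X}-T_{J,X'}\|\le\sum_{j=1}^{2}\|T_{J_j,X\cap J_j}-T_{J_j,X'\cap J_j}\|.
\end{equation}

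\paragraph{The midpoint packing.}
Fix a packing $X_0$ that is optimal for the profits $m_i:=(p_i^-+p_i^+)/2$. It can
be found in time $\poly(U,|\cK|)$. Taking $Y=X_0$ in~\eqref{eq:regret} gives
$\OPT\ge m(X_0)-m(X^*)+\frac12a(X^*\sd X_0)$, where $\sd$ is the symmetric
difference. We obtain the inequality behind the analysis in~\cite{KZ06}:
\begin{equation}\label{eq:mid}
a(X^*\sd X_0)\le 2\,\OPT.
\end{equation}

\subsection{Our Results and Outline}

In Section~\ref{sec:hard} we prove that \MRK is strongly NP-hard. The reduction
keeps the optimal regret small. It therefore also rules out, under standard
assumptions, approximation schemes with running time $f(\eps)N^{O(1)}$ or
$f(\eps)N^{o(1/\eps)}$, where $N$ is the length of the unary encoding.

In Section~\ref{sec:alg} we give a deterministic $(1+\eps)$-approximation with
running time
\[
(nU)^{O(\eps^{-3}\log^6 n)}\cdot\poly(|\cK|).
\]
This is quasi-polynomial if the weights are small and the profits are arbitrary,
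and also if the profits are small and the weights are arbitrary. If both are
arbitrary, we obtain the same ratio up to an additive error of
$\max_ip_i^+/\poly(n)$.

The algorithm merges partial packings along a binary tree and discards those whose
tables are close to one that it already has. The main work is to show that few
partial packings survive. Changing the profit of one item can change an optimal
packing almost everywhere, so it is not clear that tables can be compressed at
all. We show that the optimal packings for exponentially many scenarios are
described by quasi-polynomially many \emph{rules}, each of which decides on an
item by looking only at that item and its profit. We then show that a table is
essentially determined by one linear statistic per rule.

\subsection{Further Related Work}

Interval min-max regret problems are often strongly NP-hard even if the underlying
problem is easy, as for shortest paths and spanning trees~\cite{AL04}. Their
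inapproximability is the subject of the recent preprint~\cite{Inapprox26}. For
knapsack with explicitly listed scenarios, see~\cite{Yu96,ABV07}. Talla Nobibon
and Leus~\cite{TL14} allow the weights to be uncertain as well.

The closest hardness result is due to Caprara, Carvalho, Lodi and
Woeginger~\cite{CCLW14}, who proved that knapsack interdiction is strongly
NP-hard. We use their idea of encoding the edges of a graph by weights with
distinct pairwise sums. In interdiction the two players have separate weights and
budgets. In \MRK they choose from the same packings, so each can imitate the
other, and our reduction has to account for this. Knapsack interdiction has a
polynomial-time approximation scheme~\cite{CWZ22}; see also~\cite{Wen26}. The
error of these algorithms is relative to the profit of the second player, so they
give no guarantee for the regret.

Our algorithm uses three known tools. These are the trimming of dynamic
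programs~\cite{IK75,Woe00}, the sampling argument of Maurey~\cite{Pis81} (used for
games in~\cite{LMM03}), and a theorem of Alon, Hanneke, Holzman and
Moran~\cite{AHHM21} on partial concept classes.

\section{Hardness Results}\label{sec:hard}

All of our lower bounds come from a single reduction.

\begin{theorem}\label{thm:hard}
Given a graph $G$ and an integer $k\ge 1$, one can construct in polynomial time an
instance of \MRK, with all numbers polynomial in the size of $G$, such that
$\OPT\le k$ if $G$ has an independent set of size $k$ and $\OPT\ge k+1$ otherwise.
In particular, \MRK is strongly NP-hard, and its decision version in unary
encoding is NP-complete.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ with $V=\{1,\dots,r\}$, and assume $k\le r$.

\paragraph{Main reduction idea.}
Profits are almost proportional to weights, so only packings of weight exactly $B$
matter. We call them \emph{full}. There will be two kinds of full packings. Those
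of the first kind select $r-k$ vertices, and those of the second kind select the
endpoints of an edge. A low guaranteed profit keeps the decision maker away from
the second kind. A small bonus makes the second kind attractive in hindsight if
the edge was left uncovered.

\paragraph{Construction.}
Let $\sigma_v:=v+2rv^2$ for $v\in V$. For $u\ne v$ we have $u+v<2r$, so
$\sigma_u+\sigma_v$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Put
\[
Q:=\sigma(V)+1,\qquad B:=2(r+1)Q,\qquad \Lambda:=2k.
\]
The instance has the following items.
\begin{enumerate}
\item For each $v\in V$, a \emph{vertex item} $v$ with weight $w_v:=Q+\sigma_v$
and interval $[\Lambda w_v,\Lambda w_v+1]$.
\item For each $s\in\{0,\dots,Q-1\}$, a \emph{filler} $f_s$ with weight
$w_{f_s}:=B-(r-k)Q-s$ and interval $[\Lambda w_{f_s},\Lambda w_{f_s}]$.
\item For each $e=\{u,v\}\in E$, an \emph{edge item} $e$ with weight
$w_e:=B-w_u-w_v$ and interval $[0,\Lambda w_e+k-1]$.
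\end{enumerate}
There are $O(r^4)$ items, and all numbers are $O(r^6)$. For $K\subseteq V$ with
$|K|=r-k$, let $X_K:=K\cup\{f_{\sigma(K)}\}$. For $e=\{u,v\}\in E$, let
$Y_e:=\{e,u,v\}$.

\begin{property}\label{prop:full}
The full packings are exactly the sets $X_K$ and $Y_e$.
\end{property}

These sets clearly have weight $B$. Conversely, $w(V)<B/2$, while every filler and
every edge item weighs more than $B/2$. A full packing therefore consists of
exactly one filler or edge item and a set $K\subseteq V$. Since
$w(K)=|K|Q+\sigma(K)$ and $\sigma(K)<Q$, the weight of $K$ determines both $|K|$
and $\sigma(K)$. The filler $f_s$ thus forces $|K|=r-k$ and $\sigma(K)=s$. The edge
item $\{u,v\}$ forces $|K|=2$ and $\sigma(K)=\sigma_u+\sigma_v$, that is,
$K=\{u,v\}$. This proves Property~\ref{prop:full}.

\begin{property}\label{prop:other}
Every packing $X$ that is not of the form $X_K$ has $R(X)\ge k+1$.
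\end{property}

Such a packing is not full or contains an edge item, so $p^-(X)\le\Lambda(B-1)$.
Every $X_K$ has profit at least $\Lambda B$ in every scenario. Hence
$R(X)\ge\Lambda\ge k+1$, which proves Property~\ref{prop:other}.

\paragraph{Correctness.}
Consider $X=X_K$, for which $p^-(X)=\Lambda B$. For a packing $Y$, let
$\beta(Y)\in\{0,1\}$ be its number of edge items. Then
\[
p^X(Y)-p^-(X)=|(Y\cap V)\setminus K|+(k-1)\beta(Y)-\Lambda\,(B-w(Y)).
\]
The first term is at most $|V\setminus K|=k$. So the expression is negative if $Y$
is not full, and it is at most $k$ if $Y=X_{K'}$ for some $K'$. For $Y=Y_e$ it
equals $k-1+|e\setminus K|$.

\textbf{First direction.} If $S$ is an independent set of size $k$, take
$K=V\setminus S$. Then $|e\setminus K|\le 1$ for all edges $e$, so $R(X_K)\le k$.

\textbf{Second direction.} If there is no such set, then for every $K$ of size
$r-k$ some edge has $|e\setminus K|=2$, so $R(X_K)\ge k+1$. With
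Property~\ref{prop:other} we get $\OPT\ge k+1$.

Finally, the unary problem is in NP because $R(X)$ can be computed in time
$\poly(U,|\cK|)$.
\end{proof}

Independent set is W[1]-hard with respect to $k$~\cite{DF95}, and it has no
$f(k)r^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH)
fails~\cite{CHKX06}. A $(1+\frac1{2k})$-approximation distinguishes the two cases
of Theorem~\ref{thm:hard}, so we obtain the following.

\begin{corollary}\label{cor:eptas}
Let $N$ be the length of the unary encoding, and let $f$ be any computable
function. \MRK has no $(1+\eps)$-approximation with running time
$f(\eps)N^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, and none with running time
$f(\eps)N^{o(1/\eps)}$ unless ETH fails.
\end{corollary}

\begin{remark}
Whether $\OPT\le k$ can be decided in time $(n+1)^{2k}\poly(U,|\cK|)$.
By~\eqref{eq:mid}, it suffices to try every choice of at most $2k$ items of
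positive width on which the packing differs from $X_0$. This choice fixes the
worst-case scenario, and it is then optimal to fill the remaining capacity with a
most profitable set of zero-width items. By Theorem~\ref{thm:hard}, an exponent
linear in $k$ is necessary under ETH.
\end{remark}

\section{Algorithmic Results}\label{sec:alg}

Suppose that we have decided which items $X$ to pack from a subset $J\subseteq I$.
The rest of the problem depends on this decision only through $w(X)$, $p^-(X)$ and
the table $T_{J,X}$. Define the \emph{displacement} of $X\subseteq J$ as
\[
\rho_J(X):=a\big(X\sd(X_0\cap J)\big).
\]
Displacements add up over disjoint sets $J$, and $\rho_I(X^*)\le2\,\OPT$
by~\eqref{eq:mid}. We can therefore afford an error in the table that is a small
fraction of the displacement. To bound the number of tables at this precision, we
take two steps:
\begin{enumerate}
\item Describe all optimal packings of $J$ by a small family of rules.
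\item Show that the table of $X$ is almost determined by linear statistics of $X$,
one for each rule, and that these statistics can be read off a small sample.
\end{enumerate}
For both steps we fix $J\subseteq I$ and an integer precision parameter $L\ge2$,
and we set
\[
\lambda:=\Big\lceil\log(LU+1)\cdot\log^2\big(n(L+1)+1\big)+\log(4L^2)\Big\rceil.
\]

\subsection{The First Step: Rules for Optimal Packings}

We need scenarios in which profits lie between the interval endpoints. A
\emph{state vector} $s\in\{0,\dots,L\}^J$ defines the profits
\[
q^s_i:=p_i^-+a_is_i/L\qquad(i\in J).
\]
The scenario $p^X$ corresponds to state $0$ on $X$ and state $L$ on $J\setminus X$.
For $b\in\{0,\dots,B\}$, let $Y(s,b)$ be the subset $Y\subseteq J$ with $w(Y)\le b$
whose \emph{key}
\[
\Big(q^s(Y),\ -w(Y),\ \sum_{i\in Y}2^i\Big)
\]
is lexicographically largest. Keys are additive over items, and distinct sets have
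distinct keys. In particular, $Y(s,b)$ is well defined, and it is a most
profitable set for $q^s$ and capacity $b$.

\begin{definition}[Rules]
Let $\Omega:=J\times\{0,\dots,L\}$. A \emph{rule} is a function
$h\colon\Omega\to\{0,1\}$. It \emph{describes} the pair $(s,b)$ if
$Y(s,b)=\{i\in J\mid h(i,s_i)=1\}$.
\end{definition}

A \emph{partial concept} on a finite set $\Omega$ is a function from a subset of
$\Omega$ to $\{0,1\}$. A class $\cC$ of partial concepts \emph{shatters}
$S\subseteq\Omega$ if every function $S\to\{0,1\}$ is the restriction of a member
of $\cC$ that is defined on all of $S$. The \emph{VC dimension} of $\cC$ is the
largest size of a shattered set. The following bound is due to Alon, Hanneke,
Holzman and Moran. Appendix~\ref{app:proof} repeats their proof with the constants
that we use.

\begin{lemma}[\cite{AHHM21}]\label{lem:ahhm}
If $\cC$ has VC dimension at most $d$, then there is a family $\cH$ of functions
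$\Omega\to\{0,1\}$ with $\log|\cH|\le d\log^2(|\Omega|+1)$ such that every member
of $\cC$ extends to a member of $\cH$.
\end{lemma}

\begin{lemma}\label{lem:rules}
There is a family $\cH$ of rules with $4L^2|\cH|\le2^\lambda$ such that every pair
$(s,b)$ is described by a rule in $\cH$.
\end{lemma}

\begin{proof}
Let $c_{s,b}$ be the partial concept that is defined on the pairs $(i,s_i)$ with
$i\in J$ and takes the value $1$ exactly if $i\in Y(s,b)$. A rule describes $(s,b)$
if and only if it extends $c_{s,b}$. As $|\Omega|\le n(L+1)$, it suffices by
Lemma~\ref{lem:ahhm} to show that these concepts form a class of VC dimension at
most $\log(LU+1)$.

Let $S\subseteq\Omega$ be shattered. Some concept is defined on all of $S$, so no
item occurs twice in $S$. Let $J_S$ be the set of items that occur. The states in
$S$ fix a profit $q_i$ for each $i\in J_S$, and thus a key for each subset of
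$J_S$. For every $Z\subseteq J_S$ there is a pair $(s,b)$ such that $q^s$ agrees
with $q$ on $J_S$ and $Y(s,b)\cap J_S=Z$.

Suppose that two distinct sets $Z,Z'\subseteq J_S$ have the same weight or the same
profit. Name them so that $Z'$ has the larger key. In both cases $w(Z')\le w(Z)$.
Take the pair $(s,b)$ that belongs to $Z$. Then $(Y(s,b)\setminus Z)\cup Z'$ has
weight at most $b$ and a larger key than $Y(s,b)$, a contradiction.

So the subsets of $J_S$ have pairwise distinct weights and pairwise distinct
profits. Their weights lie in $\{0,\dots,B\}$, since each is contained in a
packing. Their profits are multiples of $1/L$ between $0$ and $p^+(I)$. Hence
$2^{|S|}\le\min\{B,Lp^+(I)\}+1\le LU+1$.
\end{proof}

The family $\cH$ is used only in the analysis. The algorithm never computes it.

\subsection{The Second Step: Counting Tables}

For $h\in\cH$ and $i\in J$, let
\[
g_h(i):=\frac{a_i}{L}\sum_{t=1}^{L}h(i,t)\in[0,a_i],
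\]
and call $g_h(X):=\sum_{i\in X}g_h(i)$ the \emph{$h$-statistic} of $X\subseteq J$.

We want to show that sets $X$ and $X'$ with similar statistics have similar tables.
To this end we move from $p^X$ to $p^{X'}$ in small steps. In each step, the
optimum rises by at most the change in profit of the new optimal packing, and some
rule describes this packing. The rule may differ from step to step, so gains and
losses must cancel \emph{within} each step, for every rule. We achieve this by
letting the items start to move at independent random times. In a typical step,
the moving items are then spread evenly over all states, whichever way they move.

We use two standard tail bounds~\cite{BLM13}. By Bernstein's inequality, a sum of
independent random variables that each differ from their mean by at most $c$, and
that have total variance at most $v$, exceeds its mean by $t$ or more with
probability at most $\exp(-t^2/(2v+2ct/3))$. By Hoeffding's inequality, the average
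of $k$ independent random variables in $[-1,1]$ differs from its mean by more than
$t$ with probability at most $2\exp(-kt^2/2)$.

\begin{lemma}\label{lem:move}
Let $M>0$ and $\theta:=M/(5L^3\lambda)$. Suppose that $X,X'\subseteq J$ satisfy
\begin{enumerate}
\item[(i)] $a(X\sd X')\le2M$,
\item[(ii)] $a_i\le\theta$ for all $i\in X\sd X'$, and
\item[(iii)] $|g_h(X)-g_h(X')|\le2M/L$ for all $h\in\cH$.
\end{enumerate}
Then $\|T_{J,X}-T_{J,X'}\|\le10M/L$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show $T_{J,X'}(b)-T_{J,X}(b)\le10M/L$ for all $b$.

\paragraph{A random path of scenarios.}
On the way from $p^X$ to $p^{X'}$, the items of $X\setminus X'$ rise from state $0$
to state $L$, and the items of $X'\setminus X$ fall from $L$ to $0$. All other
items keep their state. For each $i\in X\sd X'$, choose an offset
$o_i\in\{0,\dots,L^2-1\}$ uniformly and independently. Item $i$ moves by one state
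in each of the steps $o_i+1,\dots,o_i+L$. Let $s^\tau$ be the state vector after
step $\tau$, for $0\le\tau\le\tau^*:=L^2+L-1$. Then $s^0$ gives $p^X$, and
$s^{\tau^*}$ gives $p^{X'}$.

For $h\in\cH$ and $1\le\tau\le\tau^*$, define
$\Xi_{h,\tau}:=\sum_{i\in X\sd X'}\xi_i$, where
\[
\xi_i:=\begin{cases}
\phantom{-}\frac{a_i}{L}\,h(i,\tau-o_i)
 &\text{if }i\in X\setminus X'\text{ and }1\le\tau-o_i\le L,\\[2pt]
-\frac{a_i}{L}\,h(i,L-\tau+o_i)
 &\text{if }i\in X'\setminus X\text{ and }1\le\tau-o_i\le L,\\[2pt]
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
For fixed $h$ and $\tau$, the $\xi_i$ are independent. Each $\xi_i$ lies in an
interval of length $a_i/L$ that contains $0$, and it is nonzero with probability at
most $L/L^2=1/L$.

\paragraph{Expectations.}
If $L\le\tau\le L^2$, then $\tau-o_i$ takes each of the values $1,\dots,L$ with
probability $1/L^2$. Since $\frac{a_i}{L}\sum_{t=0}^{L-1}h(i,t)\ge g_h(i)-a_i/L$,
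conditions (i) and (iii) give
\[
\E\,\Xi_{h,\tau}\le\frac1{L^2}\Big(g_h(X)-g_h(X')+\frac{a(X'\setminus X)}{L}\Big)
\le\frac{4M}{L^3}.
\]
For each of the other $2(L-1)$ steps, we only use
$\E\,\Xi_{h,\tau}\le a(X\sd X')/L^2\le2M/L^2$.

\paragraph{Concentration.}
By (i) and (ii), the variance of $\Xi_{h,\tau}$ is at most
$\sum_ia_i^2/L^3\le2M\theta/L^3$. Bernstein's inequality with $c=\theta/L$ yields
\[
\Pr\Big[\Xi_{h,\tau}\ge\E\,\Xi_{h,\tau}+\frac{M}{L^3}\Big]
\le\exp\Big(-\frac{M^2/L^6}{4M\theta/L^3+2M\theta/(3L^4)}\Big)
\le\exp\Big(-\frac{M}{5\theta L^3}\Big)=e^{-\lambda}.
\]
There are at most $2L^2|\cH|<e^\lambda$ pairs $(h,\tau)$. So we can fix offsets for
which none of these events occurs. For these offsets,
\begin{equation}\label{eq:sum}
\sum_{\tau=1}^{\tau^*}\max_{h\in\cH}\Xi_{h,\tau}
\le L^2\cdot\frac{4M}{L^3}+2L\cdot\frac{2M}{L^2}+2L^2\cdot\frac{M}{L^3}
=\frac{10M}{L}.
\end{equation}

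\paragraph{Following the path.}
Fix $b$, and let $F_\tau$ be the optimal profit on $J$ for capacity $b$ and state
vector $s^\tau$. For $\tau\ge1$, let $Y:=Y(s^\tau,b)$, and let $h\in\cH$ describe
$(s^\tau,b)$. The set $Y$ is also available for $s^{\tau-1}$, so
\[
F_\tau-F_{\tau-1}\le q^{s^\tau}(Y)-q^{s^{\tau-1}}(Y)
=\sum_{i\in J}h(i,s^\tau_i)\,\frac{a_i}{L}\,(s^\tau_i-s^{\tau-1}_i)=\Xi_{h,\tau}.
\]
We have $F_0=T_{J,X}(b)$ and $F_{\tau^*}=T_{J,X'}(b)$. Summing over $\tau$ and
using~\eqref{eq:sum} completes the proof.
\end{proof}

It remains to count the possible statistics. The resulting bound does not depend
on $M$.

\begin{theorem}\label{thm:count}
For every $M\ge0$, the sets $X\subseteq J$ with $\rho_J(X)\le M$ can be partitioned
into at most
\[
\Gamma:=(n+1)^{6L^3\lambda}
\]
classes such that $\|T_{J,X}-T_{J,X'}\|\le10M/L$ whenever $X$ and $X'$ are in the
same class.
\end{theorem}

\begin{proof}
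If $M=0$, all these sets have the same scenario on $J$, and one class suffices. Let
$M>0$, and let $\theta$ be as in Lemma~\ref{lem:move}. We assign to each $X$ a
\emph{sketch} with two parts. Write $D:=X\sd(X_0\cap J)$, so that $a(D)\le M$.

The first part is the set $\{i\in D\mid a_i>\theta\}$. It has at most
$M/\theta=5L^3\lambda$ elements.

For the second part, let $\varphi_h(i):=g_h(i)/a_i$ if $i\in J\setminus X_0$ and
$\varphi_h(i):=-g_h(i)/a_i$ if $i\in J\cap X_0$, reading $0/0$ as $0$. Add a dummy
symbol $\bot$ with $\varphi_h(\bot):=0$. All these values lie in $[-1,1]$. Draw
$k:=2L^2\lambda$ independent samples $i_1,\dots,i_k$, each of which equals
$i\in D$ with probability $a_i/M$ and equals $\bot$ otherwise. Then
$M\cdot\E\,\varphi_h(i_j)=g_h(X)-g_h(X_0\cap J)$. By Hoeffding's inequality,
\begin{equation}\label{eq:sample}
\Big|g_h(X)-g_h(X_0\cap J)-\frac Mk\sum_{j=1}^k\varphi_h(i_j)\Big|\le\frac ML
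\end{equation}
fails for a fixed $h$ with probability at most $2e^{-\lambda}$. As
$2|\cH|<e^\lambda$, some sequence $(i_1,\dots,i_k)$ satisfies~\eqref{eq:sample} for
all $h\in\cH$. One such sequence is the second part of the sketch.

There are at most $(n+1)^{5L^3\lambda+2L^2\lambda}\le\Gamma$ sketches. Let $X$ and
$X'$ have the same sketch, and let $D'$ be defined like $D$. Then
$X\sd X'=D\sd D'$ has total width at most $2M$. It contains no item of width above
$\theta$, because the first parts agree. By~\eqref{eq:sample}, all statistics of
$X$ and $X'$ differ by at most $2M/L$. So Lemma~\ref{lem:move} applies, and we can
form the classes by sketch.
\end{proof}

\subsection{Combining the Steps}

Let $\gamma:=1+1/L$, and let $\mu_J(X)$ be the smallest number in
$\{0,1,\gamma,\gamma^2,\dots\}$ that is at least $\rho_J(X)$. Displacements are
integers, so $\rho_J(X)\le\mu_J(X)\le\gamma\rho_J(X)$. The function $\mu_J$ takes
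$O(L\,|\cK|)$ values.

\begin{definition}[Representation]
A packing $X'\subseteq J$ \emph{represents} a packing $X\subseteq J$ if
\[
w(X')\le w(X),\quad p^-(X')\ge p^-(X),\quad \mu_J(X')=\mu_J(X),\quad
\|T_{J,X'}-T_{J,X}\|\le10\mu_J(X)/L.
\]
\end{definition}

To \emph{trim} a family of packings in $J$, sort it by nonincreasing $p^-(X)$ and
break ties by nondecreasing weight. Scan it in this order, and keep a packing
unless it is represented by one that has already been kept.

\begin{lemma}\label{lem:trim}
Every packing in the family is represented by a kept packing, and the number of
kept packings is $O(U\,\Gamma\,L\,|\cK|)$.
\end{lemma}

\begin{proof}
The first claim holds because every packing represents itself. For the second, fix
a value $M$ of $\mu_J$ and one of the classes of Theorem~\ref{thm:count} for this
$M$. Let $X'$ and $X$ be kept packings from this class with
$\mu_J(X')=\mu_J(X)=M$, where $X'$ comes first. Then $p^-(X')\ge p^-(X)$, and the
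two tables differ by at most $10M/L$. Since $X$ was kept, $w(X')>w(X)$. The
tie-breaking rule now gives $p^-(X')>p^-(X)$. Thus the kept packings with this $M$
and this class have distinct weights in $\{0,\dots,B\}$ and distinct values
$p^-(\cdot)$ in $\{0,\dots,p^+(I)\}$. There are at most $U+1$ of them.
\end{proof}

\begin{theorem}\label{thm:scheme}
There is a deterministic algorithm that, given an instance $\cK$ of \MRK and
$\eps\in(0,1]$, computes a packing $X$ with $R(X)\le(1+\eps)\OPT$ in time
$(nU)^{O(\eps^{-3}\log^6n)}\cdot\poly(|\cK|)$.
\end{theorem}

\begin{proof}
If $\eps<1/n$, we evaluate all of the at most $2^n\le2^{1/\eps}$ packings.
Otherwise we proceed as follows.
\begin{enumerate}
\item Compute $X_0$. Set $H:=\lceil\log n\rceil$ and $L:=\lceil40H/\eps\rceil$.
\item Build a binary tree of height $H$ whose leaves are the items and whose inner
nodes have two children. Identify each node with the set $J$ of items below it.
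\item For each leaf $J=\{i\}$, let $\cR_J:=\{\emptyset,\{i\}\}$.
\item For each inner node $J$ with children $J_1$ and $J_2$, from the bottom up,
let $\cR_J$ be the result of trimming
$\{X_1\cup X_2\mid X_1\in\cR_{J_1},\ X_2\in\cR_{J_2},\ w(X_1\cup X_2)\le B\}$.
\item Return a packing of minimum regret in $\cR_I$.
\end{enumerate}

\textbf{Correctness.} Write $X^*_J:=X^*\cap J$ and $\rho^*_J:=\rho_J(X^*_J)$. We
claim that for every node $J$ of height $j$, some $X\in\cR_J$ satisfies
\begin{gather*}
w(X)\le w(X^*_J),\qquad p^-(X)\ge p^-(X^*_J),\qquad
\rho_J(X)\le\gamma^j\rho^*_J,\\
\|T_{J,X}-T_{J,X^*_J}\|\le10j\gamma^j\rho^*_J/L.
\end{gather*}
At a leaf, take $X=X^*_J$. At an inner node, let $\tilde X$ be the union of the two
packings that the claim provides for the children. It satisfies the first two
inequalities, so it is a packing and belongs to the family that is trimmed. Since
displacements add up, $\rho_J(\tilde X)\le\gamma^{j-1}\rho^*_J$.
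By~\eqref{eq:merge},
\[
\|T_{J,\tilde X}-T_{J,X^*_J}\|\le10(j-1)\gamma^{j-1}\rho^*_J/L.
\]
Let $X\in\cR_J$ represent $\tilde X$. Then $X$ also satisfies the first two
inequalities, and $\rho_J(X)\le\mu_J(\tilde X)\le\gamma^j\rho^*_J$. Passing from
$\tilde X$ to $X$ changes the table by at most $10\gamma^j\rho^*_J/L$. This proves
the claim.

At the root we have $\rho^*_I\le2\,\OPT$ by~\eqref{eq:mid}, and
$\gamma^H\le e^{H/L}\le2$. The packing $X$ from the claim therefore has
\[
R(X)=T_{I,X}(B)-p^-(X)\le T_{I,X^*}(B)-p^-(X^*)+\frac{40H}{L}\,\OPT
\le(1+\eps)\OPT.
\]

\textbf{Running time.} Tables can be computed and compared through their
breakpoints in time $\poly(U,|\cK|)$. By Lemma~\ref{lem:trim}, the total time is
thus polynomial in $U$, $\Gamma$, $L$ and $|\cK|$. As $\eps\ge1/n$, we have
$L=O(n\log n)$ and hence $\lambda=O(\log(nU)\log^2n)$. With
$L^3=O(\eps^{-3}\log^3n)$, this gives
$\log\Gamma=O(\eps^{-3}\log^6n\cdot\log(nU))$.
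\end{proof}

In particular, for no constant $c>1$ is it NP-hard to approximate the unary
problem within $c$, unless NP has quasi-polynomial-time algorithms. For arbitrary
numbers, scaling gives the following.

\begin{corollary}\label{cor:additive}
Let $p_{\max}:=\max_ip_i^+$. For $\eps,\eta\in(0,1]$, a packing $X$ with
$R(X)\le(1+\eps)\OPT+\eta\,p_{\max}$ can be computed in time
$(n/\eta)^{O(\eps^{-3}\log^6n)}\cdot\poly(|\cK|)$.
\end{corollary}

\begin{proof}
Round all interval endpoints down to multiples of $\kappa:=\eta\,p_{\max}/(3n)$.
By the last expression in~\eqref{eq:regret}, every regret changes by at most
$n\kappa$. After dividing the profits by $\kappa$, we have an instance with
$U\le3n^2/\eta$. Theorem~\ref{thm:scheme} returns a packing whose original regret
is at most $(1+\eps)(\OPT+n\kappa)+n\kappa\le(1+\eps)\OPT+\eta\,p_{\max}$.
\end{proof}

The additive term cannot be removed in quasi-polynomial time unless NP has such
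algorithms, because zero-width intervals give the ordinary knapsack problem.

\begin{remark}
Theorem~\ref{thm:scheme} also holds for several knapsack constraints with
capacities $B_1,\dots,B_\ell$, if we set $U:=\prod_j(B_j+1)$. Index the tables by
capacity vectors, compare weights componentwise, and drop the weight from the keys
and from the tie-breaking in the trimming order. The proofs of
Lemmas~\ref{lem:rules} and~\ref{lem:trim} then show that the sets in question have
distinct weight vectors, of which there are at most $U$. No other step depends on
the number of constraints.
\end{remark}

\section{Conclusion}

Small numbers move \MRK from the second level of the polynomial hierarchy down to
NP. We have shown that the problem stays NP-hard there, but that the factor $2$ of
the midpoint heuristic can be replaced by $1+\eps$. Our scheme is quasi-polynomial,
and we have not been able to make it polynomial. Corollary~\ref{cor:eptas} leaves
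room for a running time of $(nU)^{O(1/\eps)}\poly(|\cK|)$, and even a ratio below
$2$ in pseudopolynomial time would be new. A natural first step is to decide
whether the number of classes in Theorem~\ref{thm:count} can be made polynomial in
$n$ and $U$ for fixed $L$.

\appendix

\section{Missing Proof of Section~\ref{sec:alg}}\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:ahhm}, following~\cite{AHHM21}]
For $\cC'\subseteq\cC$, let $\sh(\cC')$ be the number of subsets of $\Omega$ that
$\cC'$ shatters. A nonempty class shatters the empty set, and
$\sh(\cC)\le(|\Omega|+1)^d$. For $x\in\Omega$ and $y\in\{0,1\}$, let $\cC'_{x,y}$
consist of the concepts in $\cC'$ that are defined at $x$ and have the value $y$
there. A set shattered by $\cC'_{x,0}$ or by $\cC'_{x,1}$ does not contain $x$ and
is shattered by $\cC'$. If both classes shatter it, then $\cC'$ also shatters its
union with $\{x\}$. Hence
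\begin{equation}\label{eq:split}
\sh(\cC'_{x,0})+\sh(\cC'_{x,1})\le\sh(\cC').
\end{equation}

Given $c\in\cC$, we build an extension $h$ by scanning $\Omega$ in a fixed order,
starting with $\cC':=\cC$. At a point $x$, let $y$ be the value for which
$\sh(\cC'_{x,y})$ is larger, with $y=0$ in case of a tie. If $c(x)$ is undefined or
equals $y$, set $h(x):=y$. Otherwise, call $x$ a \emph{correction}, set
$h(x):=1-y$, and replace $\cC'$ by $\cC'_{x,1-y}$.

The concept $c$ always stays in $\cC'$, so $\sh(\cC')\ge1$ throughout.
By~\eqref{eq:split}, each correction at least halves $\sh(\cC')$. There are
therefore at most $t:=\lfloor d\log(|\Omega|+1)\rfloor$ corrections. The scan can
be replayed from the set of corrections alone, so this set determines $h$. It
follows that at most $(|\Omega|+1)^t$ different functions $h$ arise, and we let
$\cH$ consist of them.
\end{proof}

\end{document}
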